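\documentclass{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\F{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\barf{\bar{\mathbb{F}}_p}
\newcommand\barq{\bar{\mathbb{Q}}}
\newcommand\OO{\mathcal{O}}
\newcommand\WW{\mathcal{W}}
\newcommand\gm{\mathfrak{m}}
\newcommand\ord{\operatorname{ord}}
\newcommand\dv{\operatorname{div}}

\title{A Polynomial Bound in the Tame Belyi Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By the tame Belyi theorem, every curve over a finite field~$\F_q$ is a tamely ramified covering of the projective line with at most three branch points. We show that the degree of this covering can be taken polynomial in the genus, the characteristic and $\log q$. Earlier bounds were at least exponential in the genus and in $\log q$.
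\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Belyi~\cite{Be79} discovered that every curve over~$\barq$ covers the projective line with ramification over $0$, $1$ and~$\infty$ only. In positive characteristic a single branch point is enough if wild ramification is allowed \cite{Ab57,Ka88}, and this holds for curves with transcendental moduli as well. The true analogue of Belyi's theorem concerns tame coverings.

\begin{theorem}[tame Belyi theorem]
\label{tclassical}
Every smooth projective geometrically irreducible curve over a finite field admits a tamely ramified morphism to~$\PP^1$, defined over this field and unramified outside $\{0,1,\infty\}$.
\end{theorem}

Over~$\barf$ this is due to Sa\"idi~\cite{Sa97} for odd~$p$ and to Sugiyama and Yasuda~\cite{SY20} for $p=2$; see also~\cite{AT20}. Kedlaya, Litt and Witaszek~\cite{KLW23} showed that no extension of the ground field is needed. A morphism as in Theorem~\ref{tclassical}, over any field of characteristic~$p$, will be called a \textsl{Belyi map}.

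It is natural to ask how large the degree of a Belyi map has to be. For instance, tame coverings lift to characteristic~$0$, and the degree controls the height of the lifted curve. The usual proof of Theorem~\ref{tclassical} gives a poor answer. One takes any tame morphism~$t$ and a finite field~$\F_Q$ containing its finite branch points, and forms~$t^{Q-1}$. If the branch points generate a field of degree~$e$ over~$\F_p$, this multiplies the degree by at least $p^e-1$. An explicit bound was obtained by Wakabayashi~\cite{Wa20}. He treats the stronger ``noncritical'' statement, in the spirit of \cite{Mo04,SZ14}, where a given finite set must stay away from the three special fibers. His bound, the best one known to us, is a power of the size of the ground field, with an exponent that grows with the genus.

We prove here that a polynomial degree suffices. This holds in every characteristic, and for the noncritical statement too.

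Let us fix the notation. Let~$X$ be a smooth projective geometrically irreducible curve of genus~$g$ over~$\F_q$, where $q=p^s$. Let~$S$ and~$T$ be disjoint finite sets of closed points of~$X$, possibly empty. We write $|S|$ and $|T|$ for the numbers of geometric points in them, and put
$$
M=g+|S|+|T|+1 .
$$

\begin{theorem}
\label{tmain}
Assume that $T=\varnothing$ or that $q>500\,p^3sM^2$. Then there is a Belyi map $\beta\colon X\to\PP^1$, defined over~$\F_q$, such that
\begin{equation}
\label{est}
\beta(S)\subset\{\infty\},\qquad \beta(T)\cap\{0,1,\infty\}=\varnothing
\end{equation}
and
$$
\deg\beta\le 10^9p^7s^2M^3 .
$$
\end{theorem}

Some condition on~$q$ is needed when $T\ne\varnothing$, because $\PP^1(\F_2)=\{0,1,\infty\}$. It disappears after a small extension of the ground field.

\begin{corollary}
\label{cmain}
For arbitrary $q$, $S$ and~$T$ there is a Belyi map~$\beta$ on~$X$, defined over~$\barf$, which satisfies~\eqref{est} and
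$$
\deg\beta\le 10^9p^7(s+24+4\log_2M)^2M^3 .
$$
\end{corollary}

On the projective line the bound becomes quadratic.

\begin{theorem}
\label{tline}
Let $F\in\F_p[x]$ be a separable polynomial of degree $n\ge1$. Then~$F$ divides a polynomial $\gamma\in\F_p[x]$ which is a Belyi map, satisfies $\gamma(\F_p)\subset\{0,1\}$, and has degree at most $2p^4n^2$.
\end{theorem}

\begin{remark}
Thus, for any $\lambda\in\F_q$, a Belyi map of degree at most $2p^4s^2$ sends $\{0,1,\infty,\lambda\}$ into $\{0,1,\infty\}$. For fixed~$p$ this degree is polynomial in the number of digits of~$\lambda$. The corresponding statement over~$\barq$ is false: if~$\lambda$ is a prime number, then the theorem on good reduction of coverings~\cite{Be89} forces the degree to be at least~$\lambda$. For upper bounds over~$\barq$ see Khadjavi~\cite{Kh02} and Li\c{t}canu~\cite{Li04}.
\end{remark}

Polynomial growth cannot be avoided. The Riemann--Hurwitz formula gives $\deg\beta\ge 2g-2+|S|$, and a counting argument shows that $\log q$ must appear as well. Call the least degree of a Belyi map on~$X$ over~$\barf$ the \textsl{Belyi degree} of~$X$, and let $b(g,q)$ be its maximum over all curves of genus~$g$ over~$\F_q$.

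\begin{theorem}
\label{tgrowth}
For $g\ge1$ the number $b=b(g,q)$ satisfies
$$
b\log b\ge\bigl(g-\tfrac12\bigr)\log q,\qquad b\le 10^9p^7s^2(g+1)^3 .
$$
In particular, for fixed~$p$ and any $\varepsilon>0$ we have $(g\log q)^{1-\varepsilon}\ll b(g,q)\ll (g\log q)^3$.
\end{theorem}

\begin{remark}
So, in fixed characteristic, $\log b(g,q)$ is determined up to a bounded factor. We do not determine the best exponents. Nor do we know whether the power of~$p$ in the upper bound can be replaced by a power of $\log p$.
\end{remark}

Combining Theorem~\ref{tmain} with a result of Javanpeykar~\cite{Ja14}, we obtain liftings of small height.

\begin{theorem}
\label{tlift}
Assume that $g\ge1$ and put $d=10^9p^7s^2(g+1)^3$. Then there is a smooth projective curve~$Y$ over~$\barq$ with the following properties.
\begin{enumerate}
\item At some place above~$p$ the curve~$Y$ has good reduction, isomorphic to~$X$ over~$\barf$.
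\item The curve~$Y$ is a covering of~$\PP^1$ of degree at most~$d$, unramified outside $\{0,1,\infty\}$.
\item The stable Faltings height of~$Y$ is at most $13\cdot10^6\,g\,d^5$.
\end{enumerate}
\end{theorem}

The proofs rest on the following observation. Adding a $p$-th power to a function does not move its critical points. Hence one can first place the critical points in a small field, and then use the $p$-th power to prescribe the values of the function at points of large degree. If all coefficients lie in~$\F_p$, the critical values stay in the small field. The use of $p$-th powers is familiar from the construction of wild coverings \cite{Ab57,Ka88}; our task is to keep the ramification tame and the degree small. In characteristic~$2$ we borrow from~\cite{SY20} the notion of a pseudo-tame function and the idea of correcting a cube by a fourth power, and we use the existence theorem of~\cite{KLW23}.

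\section{Preliminaries}
\label{sprel}

We write $k=\F_q$ and $K=k(X)$. Points of~$X$ are closed points unless they are called geometric. A finite set of points is identified with the corresponding reduced divisor. For a point~$P$ we denote by~$\kappa(P)$ its residue field and by $K_P=\kappa(P)((z_P))$ the completion of~$K$, where~$z_P$ is a local parameter. The coefficient of~$P$ in a divisor~$D$ is $D(P)$. The divisors of zeros and of poles of a function or a differential are $(\cdot)_0$ and $(\cdot)_\infty$.

\paragraph{Tame functions}
A non-constant function is \textsl{tame} if all ramification indices of the morphism $X\to\PP^1$ which it defines are prime to~$p$. A composition of tame morphisms is tame. Throughout the article we put
\begin{equation}
\label{ear}
(a,r)=\begin{cases}(2,p)&\text{if $p$ is odd},\\ (3,4)&\text{if $p=2$}.\end{cases}
\end{equation}
Thus~$r$ is a power of~$p$, the integer~$a$ is prime to~$p$, and $a<r\le 2p$.

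\paragraph{Divisors}
By a theorem of F.~K.~Schmidt, $X$ has divisors of every degree \cite[Section~5.1]{St09}. If $f_1,f_2$ are non-zero elements of the Riemann--Roch space $L(D)$, then $\deg(f_1/f_2)\le\deg D$. We use the vanishing of $H^1(X,\OO(D))$ for $\deg D\ge2g-1$ in its adelic form \cite[Section~1.5]{St09}.

\begin{lemma}
\label{lrr}
Let~$D$ be a divisor of degree at least $2g-1$, and let elements $\xi_P\in K_P$ be given, almost all of them zero. Then there is $h\in K$ such that $\ord_P(h-\xi_P)\ge-D(P)$ for all~$P$. \qed
\end{lemma}

\paragraph{Results from the literature}
The first of the following theorems is needed only when $p=2$. The second is needed only for Theorems~\ref{tgrowth} and~\ref{tlift}.

\begin{theorem}[Kedlaya, Litt, Witaszek~\cite{KLW23}]
\label{tklw}
The field~$K$ contains a tame function.
\end{theorem}

\begin{theorem}[Grothendieck; see {\cite[Expos\'e~XIII]{SGA1}} and~\cite{Fu69}]
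\label{tgroth}
The tame fundamental group of $\PP^1\smallsetminus\{0,1,\infty\}$ over~$\barf$ is topologically generated by two elements. Every Belyi map over~$\barf$ is the special fiber of a finite flat morphism $\mathcal X\to\PP^1$ over the ring of Witt vectors $W(\barf)$, where~$\mathcal X$ is smooth and proper over this ring and the morphism is \'etale outside the sections $0,1,\infty$.
\end{theorem}

\section{Pseudo-Tame Functions}
\label{spseudo}

In this section we find a function of small degree which, near each point, differs from a tame function by an $r$-th power.

\subsection{Local Properties}

\begin{definition}
A function $\varphi\in K$ is \textsl{pseudo-tame} if for every point~$P$ there is $\eta\in K_P$ such that $\varphi+\eta^r$ is non-zero and its order at~$P$ is prime to~$p$.
\end{definition}

Differentiating, we see that in this case $d\varphi\ne0$ and
\begin{equation}
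\label{eorder}
\ord_P(\varphi+\eta^r)=\ord_P(d\varphi)+1 .
\end{equation}
For $p=2$ the next lemma is essentially contained in~\cite{SY20}.

\begin{lemma}
\label{lpseudo}
\begin{enumerate}
\item\label{iodd}
If~$p$ is odd, then every $\varphi\in K\smallsetminus K^p$ is pseudo-tame.
\item\label{itame}
A tame function is pseudo-tame, and for it one may take $\eta\in\kappa(P)$.
\item\label{imoeb}
The set of pseudo-tame functions is stable under the fractional linear action of $\mathrm{PGL}_2(K^r)$, where~$K^r$ is the subfield of $r$-th powers.
\item\label{ipower}
If~$\varphi$ is pseudo-tame, then so is~$\varphi^a$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\varphi\notin K^p$, then $d\varphi\ne0$, so the expansion of~$\varphi$ at~$P$ has a first term with exponent prime to~$p$. The sum of the preceding terms is a $p$-th power, because $\kappa(P)$ is perfect. This proves item~\ref{iodd}. In item~\ref{itame} take $\eta=0$ at the poles, and $\eta^r=-\varphi(P)$ elsewhere.

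For item~\ref{imoeb}, adding an $r$-th power and multiplying by a non-zero $r$-th power clearly preserve the property. It remains to treat $1/\varphi$. Let $\rho=\varphi+\eta^r$ have order~$e$ prime to~$p$. If $\ord_P(\eta^r)>e$, then $1/\varphi$ has order~$-e$. Otherwise $\ord_P\varphi=\ord_P(\eta^r)<e$, and
$$
\frac1\varphi+\frac1{\eta^r}=\frac{\rho}{\varphi\,\eta^r}
$$
has order $e-2r\ord_P\eta$, which is prime to~$p$.

Item~\ref{ipower} follows from item~\ref{iodd} when~$p$ is odd, and from item~\ref{imoeb} when $p=2$, since $\varphi^3=\varphi^4/\varphi$.
\end{proof}

\subsection{Reducing the Degree}

\begin{proposition}
\label{psmall}
There is a pseudo-tame function $\varphi\in K$ which has a simple zero at every point of~$T$ and satisfies $\deg\varphi\le14g+4|T|+3$.
\end{proposition}

\begin{proof}[Proof for odd~$p$]
Suppose that $T=\varnothing$. A divisor of degree $g+1$ gives a non-constant function of degree at most $g+1$. Extract $p$-th roots from it as long as possible, and apply item~\ref{iodd} of Lemma~\ref{lpseudo}.

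Suppose that $T\ne\varnothing$, and let~$D$ have degree $2g-1+2|T|$. Lemma~\ref{lrr}, applied to $D-2T$, gives $f_1,f_2\in L(D)$ whose orders at each $P\in T$ are $1-D(P)$ and $-D(P)$, respectively. The quotient $f_1/f_2$ has simple zeros on~$T$, so it is not a $p$-th power. Its degree is at most $\deg D$.
\end{proof}

For $p=2$ we start from a tame function of unknown degree, and look for a small element in its orbit under $\mathrm{PGL}_2(K^4)$. The vector bundle used for this purpose is closely related to Hoshi's Frobenius-projective structures~\cite{Ho20}.

\begin{proof}[Proof for $p=2$]
Let $\varphi_0\in K$ be tame (Theorem~\ref{tklw}). For each~$P$ choose $\eta_P\in\kappa(P)$ such that $\rho_P=\varphi_0+\eta_P^4$ has odd order~$e_P$. By~\eqref{eorder} we have $e_P=\ord_P(d\varphi_0)+1$. Let~$E_0$ be the sum of the finitely many points with $e_P\equiv3\pmod 4$. Then
$$
D_1=\tfrac14\bigl(\dv(d\varphi_0)+2E_0\bigr)
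$$
is a divisor with integer coefficients, and $D_1(P)=\lfloor(e_P+E_0(P))/4\rfloor$.

For $w=(u,v)\in K\oplus K$ put $\Phi(w)=u^4+v^4\varphi_0$. The map~$\Phi$ is additive and injective, and $\Phi(cw)=c^4\Phi(w)$ for $c\in K$. Since $\Phi(w)=(u+v\eta_P)^4+v^4\rho_P$ and~$e_P$ is odd, we have
\begin{equation}
\label{ephi}
\ord_P\Phi(w)=\min\bigl\{4\ord_P(u+v\eta_P),\ 4\ord_Pv+e_P\bigr\}.
\end{equation}

Given a divisor~$D$, put $E=4D+E_0$. Let~$\WW_D$ be the subsheaf of the constant sheaf $K\oplus K$ defined by the conditions $\ord_P\Phi(w)\ge-E(P)$. By~\eqref{ephi} these conditions read
$$
\ord_P(u+v\eta_P)\ge-D(P),\qquad \ord_Pv\ge-D(P)-D_1(P).
$$
Hence the projection $(u,v)\mapsto v$ gives an exact sequence
$$
0\longrightarrow\OO(D)\longrightarrow\WW_D\longrightarrow\OO(D+D_1)\longrightarrow0 .
$$
So~$\WW_D$ is a vector bundle of rank~$2$ and degree $2\deg D+\deg D_1=(\deg E+g-1)/2$, and the Riemann--Roch theorem gives
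$$
\dim H^0(X,\WW_D)\ge\tfrac12(\deg E-3g+3).
$$
Choose~$D$ so that $6g\le\deg E\le6g+3$. Then
\begin{equation}
\label{edim}
\dim H^0(X,\WW_D)>\tfrac14\deg E+1 .
\end{equation}

Let~$w_1$ be a non-zero global section. The divisor $E'=E+\dv\Phi(w_1)$ is effective, and $cw_1$ is a global section if and only if $c\in L(\lfloor E'/4\rfloor)$. The dimension of this space is at most $\frac14\deg E+1$. By~\eqref{edim} there is a global section~$w_2$ which is not a $K$-multiple of~$w_1$. The function
\begin{equation}
\label{equot}
\varphi=\Phi(w_1)/\Phi(w_2)
\end{equation}
lies in the $\mathrm{PGL}_2(K^4)$-orbit of~$\varphi_0$, so it is pseudo-tame. It is a quotient of two elements of $L(E)$, so its degree is at most $6g+3$. This settles the case $T=\varnothing$.

Now let $T\ne\varnothing$. The sections $w_1,w_2$ give an injection $\OO\oplus\OO\to\WW_D$ with torsion cokernel. Since $\WW_{D+D'}=\WW_D\otimes\OO(D')$, it follows that $H^1(X,\WW_{D+D'})=0$ whenever $\deg D'\ge2g-1$. Add to~$D$ a divisor of degree $2g-1+|T|$, and keep the letters $D$, $E$ for the new divisors. Then $\deg E\le14g+4|T|-1$ and $H^1(X,\WW_{D-T})=0$. Therefore a global section of~$\WW_D$ can be prescribed arbitrarily modulo the maximal ideals~$\gm_P$ for all $P\in T$.

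By~\eqref{ephi}, every integer congruent to $0$ or to~$e_P$ modulo~$4$ is a value of $\ord_P\Phi$. By the definition of~$E_0$, the integers $-E(P)$ and $1-E(P)$ are of this kind. On the other hand, $\ord_P\Phi\ge4-E(P)$ on $\gm_P\WW_{D,P}$. So we may choose new global sections $w_1,w_2$ with
$$
\ord_P\Phi(w_1)=1-E(P),\qquad\ord_P\Phi(w_2)=-E(P)\qquad(P\in T).
$$
The quotient~\eqref{equot} has simple zeros on~$T$. In particular it is not a fourth power, so $w_1,w_2$ are independent over~$K$. As before, the quotient is pseudo-tame and of degree at most $\deg E$.
\end{proof}

\section{Tame Coverings of Small Degree}
\label{stame}

We now pass from pseudo-tame functions to tame ones. The covering that we construct depends on two parameters. They will serve to separate the image of~$T$ from the branch points.

\begin{proposition}
\label{ptame}
There exist functions $t,h\in K$ and a non-empty finite set of points~$Z$, with $|Z|+|T|\le500\,pM$, having the following properties.
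\begin{enumerate}
\item
Both~$t$ and~$h$ are regular on $T\cup Z$. The function~$h$ vanishes at every point of~$T$ and at no point of~$Z$.
\item
For any $c,c'\in k$ the function $t_{c,c'}=t+ch^r+c'$ is tame, has degree at most $1000\,pM$, and has a pole at every point of~$S$. Its ramification points other than the poles are exactly the points of~$Z$.
\end{enumerate}
\end{proposition}

We shall turn all the troublesome points into poles, and correct the function at these poles by a single $r$-th power. The degree needed for this correction is supplied by a large number of harmless critical points of index~$a$.

\begin{proof}
Add~$1$ to the function of Proposition~\ref{psmall}. We obtain a pseudo-tame function~$\varphi$ such that $\varphi-1$ has simple zeros on~$T$. Put
$$
A=(\varphi)_0+(\varphi)_\infty+(d\varphi)_0+S,\qquad\delta=\deg A,
$$
and let~$\Sigma$ be the support of~$A$. This set is disjoint from~$T$ and satisfies $2\le|\Sigma|\le\delta$. Outside~$\Sigma$ neither~$\varphi$ nor~$d\varphi$ has a zero or a pole. We have
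$$
2g-2\le\deg(d\varphi)_0\le2g-2+2\deg\varphi,\qquad\max\{1,|T|\}\le\deg\varphi\le14g+4|T|+3,
$$
whence
\begin{equation}
\label{edelta}
\max\{2g,\ 2g-1+|T|\}\le\delta\le58M .
\end{equation}

\medskip\noindent\textsl{The function~$h$ and the set~$Z$.}
By~\eqref{edelta}, the divisor $2A-\Sigma-T$ has degree at least $2g-1$. Apply Lemma~\ref{lrr} to it, with $\xi_P=z_P^{-2A(P)}$ for $P\in\Sigma$ and $\xi_P=0$ otherwise. We obtain a function~$h$ which vanishes on~$T$ and satisfies $(h)_\infty=2A$. Put
$$
\psi=\varphi+h^{2r}.
$$
Then $(\psi)_\infty=4rA$ and $d\psi=d\varphi$. The set~$Z$ of zeros of~$\psi$ is disjoint from~$\Sigma$, so all these zeros are simple. Hence
\begin{equation}
\label{ez}
|Z|=4r\delta\le464\,pM ,
\end{equation}
and $|Z|+|T|\le500\,pM$. On~$Z$ we have $h^{2r}=-\varphi\ne0$.

\medskip\noindent\textsl{The function~$t$.}
By Lemma~\ref{lpseudo} the function~$\psi^a$ is pseudo-tame. Its differential is
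$$
\omega=a\psi^{a-1}d\varphi .
$$
Outside~$\Sigma$ the divisor of~$\omega$ is $(a-1)Z$. For $P\in\Sigma$ put $e_P=\ord_P\omega+1$. Then
\begin{equation}
\label{ecanon}
\sum_{P\in\Sigma}(e_P-1)\deg P=2g-2-(a-1)|Z|,
\end{equation}
and
\begin{equation}
\label{eep}
e_P\le-4rA(P)+A(P)+1<-2rA(P)=\ord_P(h^r)\qquad(P\in\Sigma).
\end{equation}
By~\eqref{eorder}, each~$e_P$ is prime to~$p$, and there is $\eta_P\in K_P$ with $\ord_P(\psi^a+\eta_P^r)=e_P$.

Consider the divisor $D=-\sum_{P\in\Sigma}\lceil e_P/r\rceil P$. Since $\lceil e_P/r\rceil\le(e_P-1)/r+1$, relations \eqref{edelta}--\eqref{ecanon} give
$$
\deg D\ge\frac{(a-1)|Z|-2g+2}{r}-|\Sigma|\ge4\delta-g-\delta\ge2g-1 .
$$
Lemma~\ref{lrr} therefore provides $u\in K$, regular outside~$\Sigma$, such that
$$
\ord_P(u-\eta_P)\ge\lceil e_P/r\rceil>e_P/r\qquad(P\in\Sigma).
$$
We put
$$
t=\psi^a+u^r .
$$
This function is regular outside~$\Sigma$. At $P\in\Sigma$ we have $t=(\psi^a+\eta_P^r)+(u-\eta_P)^r$, so that $\ord_Pt=e_P$.

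\medskip\noindent\textsl{Ramification and degree.}
Fix $c,c'\in k$. By~\eqref{eep}, the function $t_{c,c'}$ also has order~$e_P$ at each $P\in\Sigma$. Thus its poles are the points of $\Sigma\supset S$, and their orders are prime to~$p$. Its differential is~$\omega$, so it is unramified outside $\Sigma\cup Z$.

Since~$k$ is perfect, we can write $t_{c,c'}=\psi^a+v^r$ with~$v$ regular outside~$\Sigma$. At a geometric point~$z$ of~$Z$ the function
$$
t_{c,c'}-t_{c,c'}(z)=\psi^a+\bigl(v-v(z)\bigr)^r
$$
has order exactly~$a$, because $a<r$. Hence $t_{c,c'}$ is tame and ramifies at every point of~$Z$. Finally, \eqref{ez} and~\eqref{ecanon} give
$$
\deg t_{c,c'}=-\sum_{P\in\Sigma}e_P\deg P=(a-1)|Z|-2g+2-|\Sigma|\le2|Z|\le1000\,pM .\qedhere
$$
\end{proof}

\section{The Projective Line}
\label{sline}

The branch points of $t_{c,c'}$ are few, but the field which they generate may be exponentially large. The next proposition replaces this field by one whose size is comparable to the \textsl{number} of conjugates of the branch points. It is the source of the exponential saving.

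\begin{proposition}
\label{pline}
Let~$B$ and~$B'$ be disjoint finite subsets of~$\barf$, both stable under $x\mapsto x^p$. Let $n\ge\max\{1,|B|+|B'|\}$ be an integer, and let $Q>pn$ be a power of~$p$ such that $B'\cap\F_Q=\varnothing$. Then there is a polynomial $\gamma\in\F_p[x]$ which is a Belyi map and satisfies
$$
\gamma(B)\subset\{0\},\qquad\gamma(\F_Q)\subset\{0,1\},\qquad\gamma(B')\cap\{0,1\}=\varnothing,\qquad\deg\gamma\le2Q^2 .
$$
\end{proposition}

\begin{proof}
We have $Q\ge p^2$, so~$r$ divides~$Q$. The polynomial
$$
G=(x^Q-x)^a-x^{aQ}
$$
has leading term $-ax^{(a-1)Q+1}$.

Let $F,F_1\in\F_p[x]$ be the monic separable polynomials whose sets of roots are~$B$ and~$B'$. The ring $\F_p[x]/(FF_1)$ is a product of finite fields, so the $r$-th power map is a bijection on it. Hence there is $V\in\F_p[x]$, of degree less than~$n$, such that the polynomial $f=G+V^r$ satisfies
\begin{equation}
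\label{econg}
f\equiv0\pmod F,\qquad f\equiv x\pmod{F_1}.
\end{equation}
In both cases of~\eqref{ear} we have $r=(a-1)p$, so $\deg V^r<rn<(a-1)Q$. Therefore
$$
\deg f=(a-1)Q+1,
$$
and~$f$ is tamely ramified at infinity.

Now write
$$
f=(x^Q-x)^a+U^r,\qquad U=V-x^{aQ/r}.
$$
Then $f'=-a(x^Q-x)^{a-1}$, so the finite critical points of~$f$ are exactly the elements of~$\F_Q$. For $\alpha\in\F_Q$ the polynomial
$$
f-f(\alpha)=(x^Q-x)^a+\bigl(U-U(\alpha)\bigr)^r
$$
vanishes at~$\alpha$ to order exactly~$a$. Thus~$f$ is tame. Since its coefficients lie in~$\F_p$, we have $f(\F_Q)\subset\F_Q$. In particular, all branch points of~$f$ belong to $\PP^1(\F_Q)$.

The map $x\mapsto x^{Q-1}$ is tame, is unramified outside $\{0,\infty\}$, and sends $\PP^1(\F_Q)$ into $\{0,1,\infty\}$. Hence $\gamma=f^{Q-1}$ is a Belyi map with $\gamma(\F_Q)\subset\{0,1\}$, and its degree is at most $(2Q+1)(Q-1)\le2Q^2$. By~\eqref{econg} it vanishes on~$B$. For $\alpha\in B'$ we have $\gamma(\alpha)=\alpha^{Q-1}$, which differs from $0$ and~$1$ because $\alpha\notin\F_Q$.
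\end{proof}

\section{The Tame Belyi Theorem}
\label{sproofs}

It remains to combine the two constructions and to deduce the statements of the introduction.

\begin{proof}[Proof of Theorem~\ref{tline}]
Apply Proposition~\ref{pline} with~$B$ the set of roots of~$F$, with $B'=\varnothing$, and with~$Q$ the power of~$p$ satisfying $pn<Q\le p^2n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tmain}]
Let $t$, $h$ and~$Z$ be as in Proposition~\ref{ptame}. Put
$$
n=s\bigl(|Z|+|T|\bigr)\le500\,psM,
$$
and let~$Q$ be the power of~$p$ satisfying $pn<Q\le p^2n$.

For $c,c'\in k$, let~$B$ be the set of all $\F_p$-conjugates of the values of $t_{c,c'}$ at the geometric points of~$Z$. Define~$B'$ in the same way, with~$T$ in place of~$Z$. The two sets of values are stable under $x\mapsto x^q$, so
$$
|B|\le s|Z|,\qquad|B'|\le s|T| .
$$
We claim that $c$ and~$c'$ can be chosen so that
\begin{equation}
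\label{edisj}
B'\cap\F_Q=\varnothing,\qquad B\cap B'=\varnothing .
\end{equation}

If $T=\varnothing$, any choice will do. Otherwise the hypothesis on~$q$ gives
$$
q>Q\,|T|,\qquad q>s\,|T|\,|Z| .
$$
At a geometric point~$y$ of~$T$ we have $t_{c,c'}(y)=t(y)+c'$, because $h(y)=0$. This value lies in~$\F_Q$ for at most~$Q$ choices of~$c'$. So some $c'\in k$ satisfies the first condition in~\eqref{edisj}. Fix it; the set~$B'$ is now determined, whatever~$c$ may be. At a geometric point~$z$ of~$Z$ we have $h(z)\ne0$, so the value $t(z)+ch(z)^r+c'$ lies in~$B'$ for at most $s|T|$ choices of~$c$. Hence for some $c\in k$ none of these values lies in~$B'$. Since~$B'$ is stable under conjugation over~$\F_p$, the second condition in~\eqref{edisj} follows.

Let~$\gamma$ be the polynomial supplied by Proposition~\ref{pline}, and put
$$
\beta=\gamma\circ t_{c,c'} .
$$
This is a tame morphism defined over~$k$. The branch points of $t_{c,c'}$ lie in $B\cup\{\infty\}$, which~$\gamma$ sends into $\{0,\infty\}$. Hence~$\beta$ is a Belyi map. It has a pole at every point of~$S$, and it sends~$T$ into $\gamma(B')$, which does not meet $\{0,1,\infty\}$. Finally,
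$$
\deg\beta\le2Q^2\cdot1000\,pM\le2p^4(500\,psM)^2\cdot1000\,pM\le10^9p^7s^2M^3 .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cmain}]
Let~$s'$ be the least multiple of~$s$ which is at least $24+4\log_2M$. Then $2^{s'/2}\ge s'$ and $2^{s'/2}\ge4096M^2$, so that
$$
p^{s'}\ge2^{s'-3}p^3\ge512\,p^3s'M^2 .
$$
Theorem~\ref{tmain} applies over the field with $p^{s'}$ elements, and $s'\le s+24+4\log_2M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tgrowth}]
The upper bound is the case $S=T=\varnothing$ of Theorem~\ref{tmain}.

For the lower bound we count. At least $q^{2g-1}$ isomorphism classes of curves of genus~$g$ over~$\barf$ have a model over~$\F_q$. For $g=1$ these are given by the $j$-invariants in~$\F_q$. For $g\ge2$ this is the number of hyperelliptic classes, in odd and in even characteristic; see~\cite{Be09}.

By Theorem~\ref{tgroth}, a Belyi map of degree~$d$ is determined up to isomorphism by a pair of permutations of~$d$ letters. So at most $(d!)^2$ classes of curves have Belyi degree~$d$. Therefore
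$$
q^{2g-1}\le\sum_{d\le b}(d!)^2\le b^{2b},
$$
and we conclude by taking logarithms.
\end{proof}

For Theorem~\ref{tlift} we use the following result \cite[Theorem~1.1.1]{Ja14}.

\begin{theorem}[Javanpeykar]
\label{tjav}
Let~$Y$ be a smooth projective connected curve of genus $g\ge1$ over~$\barq$. If~$Y$ is a covering of~$\PP^1$ of degree at most~$d$, unramified outside $\{0,1,\infty\}$, then its stable Faltings height is at most $13\cdot10^6\,g\,d^5$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{tlift}]
Theorem~\ref{tmain} gives a Belyi map on~$X$ of degree at most~$d$. Lift it to a morphism $\mathcal X\to\PP^1$ as in Theorem~\ref{tgroth}. Let~$\Omega$ be an algebraic closure of the field of fractions of $W(\barf)$, and fix an embedding $\barq\subset\Omega$; it defines a place of~$\barq$ above~$p$. The connected covering $\mathcal X_\Omega\to\PP^1_\Omega$ is unramified outside $\{0,1,\infty\}$. In characteristic~$0$ the fundamental group does not change under extension of the algebraically closed ground field. Hence this covering is the base change of a covering $Y\to\PP^1$ over~$\barq$. The curve~$Y$ has the first two properties by construction, and the third by Theorem~\ref{tjav}.
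\end{proof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{Ab57}
S.~Abhyankar, Coverings of algebraic curves, \textit{Amer. J. Math.} \textbf{79} (1957), 825--856.

\bibitem{AT20}
N.~Anbar, S.~Tutdere, Belyi's theorems in positive characteristic, \textit{Int. J. Number Theory} \textbf{16} (2020).

\bibitem{Be89}
S.~Beckmann, Ramified primes in the field of moduli of branched coverings of curves, \textit{J. Algebra} \textbf{125} (1989), 236--255.

\bibitem{Be79}
G.~V.~Belyi, On Galois extensions of a maximal cyclotomic field, \textit{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{43} (1979), 267--276.

\bibitem{Be09}
J.~Bergstr\"om, Equivariant counts of points of the moduli spaces of pointed hyperelliptic curves, \textit{Doc. Math.} \textbf{14} (2009), 259--296.

\bibitem{Fu69}
W.~Fulton, Hurwitz schemes and irreducibility of moduli of algebraic curves, \textit{Ann. of Math.} \textbf{90} (1969), 542--575.

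\bibitem{SGA1}
A.~Grothendieck, \textit{Rev\^etements \'etales et groupe fondamental} (SGA~1), Lecture Notes in Math. \textbf{224}, Springer, 1971.

\bibitem{Ho20}
Y.~Hoshi, Frobenius-projective structures on curves in positive characteristic, \textit{Publ. Res. Inst. Math. Sci.} \textbf{56} (2020).

\bibitem{Ja14}
A.~Javanpeykar, Polynomial bounds for Arakelov invariants of Belyi curves (with an appendix by P.~Bruin), \textit{Algebra Number Theory} \textbf{8} (2014), 89--140.

\bibitem{Ka88}
N.~M.~Katz, Travaux de Laumon, S\'eminaire Bourbaki 1987/88, \textit{Ast\'erisque} \textbf{161--162} (1988), 105--132.

\bibitem{KLW23}
K.~S.~Kedlaya, D.~Litt, J.~Witaszek, Tamely ramified morphisms of curves and Belyi's theorem in positive characteristic, \textit{Int. Math. Res. Not.} (2023).

\bibitem{Kh02}
L.~S.~Khadjavi, An effective version of Belyi's theorem, \textit{J. Number Theory} \textbf{96} (2002), 22--47.

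\bibitem{Li04}
R.~Li\c{t}canu, Propri\'et\'es du degr\'e des morphismes de Belyi, \textit{Monatsh. Math.} \textbf{142} (2004), 327--340.

\bibitem{Mo04}
S.~Mochizuki, Noncritical Belyi maps, \textit{Math. J. Okayama Univ.} \textbf{46} (2004), 105--113.

\bibitem{Sa97}
M.~Sa\"idi, Rev\^etements mod\'er\'es et groupe fondamental de graphe de groupes, \textit{Compositio Math.} \textbf{107} (1997), 319--338.

\bibitem{SZ14}
Z.~Scherr, M.~E.~Zieve, Separated Belyi properties for elliptic curves, \textit{Math. Res. Lett.} \textbf{21} (2014).

\bibitem{St09}
H.~Stichtenoth, \textit{Algebraic Function Fields and Codes}, 2nd ed., Grad. Texts in Math. \textbf{254}, Springer, 2009.

\bibitem{SY20}
Y.~Sugiyama, S.~Yasuda, Belyi's theorem in characteristic two, \textit{Compositio Math.} \textbf{156} (2020), 325--339.

\bibitem{Wa20}
Y.~Wakabayashi, An effective version of Belyi's theorem in positive characteristic, arXiv:2004.04224.

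\end{thebibliography}
}

\end{document}
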